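\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Lk}{\mathfrak L_k}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\Xb}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1}: #2\\}

\title{Spectral minimal partitions and Aharonov--Bohm operators in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lk(\Omega)$ be the least value of $\max_i\lambda(D_i)$ over $k$ disjoint open subsets of $\Omega$, where $\lambda$ is the first Dirichlet eigenvalue. For planar domains with piecewise $C^1$ boundary, Helffer and Hoffmann-Ostenhof expressed $\Lk$ through Aharonov--Bohm operators with flux $\pi$. We prove such a characterization for every relatively compact domain in a Riemannian manifold of any dimension $n\ge2$. The flux is carried by a set of codimension two, the optimal eigenfunctions are Courant-sharp, and smooth solenoids give the same infimum. Conversely, when the flux set has zero capacity, a Courant-sharp eigenfunction with simple eigenvalue and no crack yields a strict local minimum among all competitors close to it in $L^2$. For every bounded planar domain, whatever its boundary and its holes, $2k-4$ poles suffice, and this number is optimal for each $k$.
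\end{abstract}

\noindent{\bf Keywords:} minimal partitions, Aharonov--Bohm operators, nodal domains, harmonic maps into trees.\\
{\bf AMS Subject classification:} 35P15, 35B05, 49Q10.

\section{Introduction}

\subsection{Main definitions}

Let $M$ be a smooth Riemannian manifold without boundary, of dimension $n\ge2$. Let $\Omega\subset M$ be a connected open set with compact closure. Nothing is assumed about $\partial\Omega$, which may be empty. We fix $k\ge2$ and write $\lambda(D)$ for the first Dirichlet eigenvalue of an open set $D$.

\begin{definition}
A \emph{$k$-partition} is a family $\mathcal D=(D_1,\dots,D_k)$ of disjoint, nonempty, connected open subsets of $\Omega$. We put
\[
\Lambda(\mathcal D)=\max_i\lambda(D_i),\qquad \Lk(\Omega)=\inf_{\mathcal D}\Lambda(\mathcal D),
\]
and call $\mathcal D$ \emph{minimal} if it attains the infimum.
\end{definition}

The ground states of a partition, extended by zero, form an element of
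\[
\cH=\{v=(v_1,\dots,v_k):\ v_i\in H^1_0(\Omega)\setminus\{0\},\ v_i\ge0,\ v_iv_j=0\text{ for }i\ne j\}.
\]
On $\cH$ we set $\Lambda(v)=\max_iR(v_i)$, where $R(f)=\|\nabla f\|^2/\|f\|^2$. Unmarked norms are $L^2$ norms.

\begin{definition}
An element $u\in\cH$ is a \emph{local minimizer} if $\Lambda(v)\ge\Lambda(u)$ for all $v\in\cH$ close enough to $u$ in $L^2$. It is \emph{strict} if, for such $v$, equality holds only when each $v_i$ is a multiple of $u_i$.
\end{definition}

We write $\hat v_i=v_i-\sum_{j\ne i}v_j$. Once a number $\lambda$ has been specified,
\[
L=-\Delta-\lambda,\qquad Q(f,g)=\int(\nabla f\cdot\nabla g-\lambda fg),\qquad Q(f)=Q(f,f).
\]

\subsection{Motivation and outlook}

A minimal partition is rarely the nodal partition of an eigenfunction of the Laplacian, because an odd number of cells can meet at a point. Helffer and Hoffmann-Ostenhof \cite{HH} removed this obstruction in the plane by placing a magnetic flux $\pi$ at each such point and in certain holes. For a planar domain with piecewise $C^1$ boundary and finitely many holes, they proved
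\begin{equation}\label{HH}
\Lk(\Omega)=\inf_{\Xb\text{ finite}}L_k(\Xb).
\end{equation}
Here $L_k(\Xb)$ is the lowest eigenvalue of the Aharonov--Bohm operator with poles $\Xb$ that has a real eigenfunction, in the sense of Section~\ref{sAB}, with $k$ nodal domains. They observed that the configuration coming from a minimal partition is Courant-sharp. For simply connected domains they bounded its number of poles by $2k-4$, and suggested that this bound is optimal. They also asked for a version on the sphere.

As far as we know, the subsequent magnetic theory is two-dimensional. On surfaces, the nodal partition of a Courant-sharp eigenfunction is minimal among partitions whose boundary contains a cut in a prescribed homology class, a condition that fixes the poles \cite{Hom}. The Morse index of a critical partition under smooth deformations is its nodal deficiency \cite{BKS,DN,Corners}. For the disk and $k=3$, Sundqvist \cite{Su} has shown that one pole at the center is optimal. In dimension three, the minimal partitions that are nodal for the ordinary Laplacian are known to be the Courant-sharp ones \cite{HHT3}. The junctions of general minimal partitions in higher dimension are studied in \cite{OV,DSS}.

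We obtain three results.

\begin{itemize}
\item Theorem~\ref{main} extends \eqref{HH} to every $\Omega$ as above. The poles become a closed set of dimension at most $n-2$, the infimum is attained, and every minimizer is Courant-sharp. The infimum is unchanged if we allow only smooth solenoids, which in $\R^n$ can be taken to be round $(n-2)$-spheres. This last assertion needs a separate construction: the junction set need not be smooth, and smoothing it can destroy the nodal count.

\item Theorem~\ref{local} gives a magnetic characterization of \emph{local} minimizers, complete in $\R^n$ except when the eigenvalue is multiple. The competitors are arbitrary, so junctions may move, split or appear.

\item Theorem~\ref{poles} shows that $2k-4$ poles suffice for every bounded planar domain and on the sphere. For each $k\ge3$ we construct a domain in the class of \cite{HH} for which $2k-5$ poles do not suffice. These domains have holes; optimality among simply connected domains remains open (Remark~\ref{open}).
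\end{itemize}

\section{Basic properties of minimal partitions}

The inequalities below were introduced by Conti, Terracini and Verzini \cite{CTV} and were obtained for all minimal partitions in \cite{HHT}. We need them for local minimizers and arbitrary $\Omega$, so we give a proof. Like that of \cite{HHT}, it proceeds by penalization.

\begin{proposition}\label{extremal}
Let $\phi\in\cH$ be a local minimizer and $\lambda=\Lambda(\phi)$. There are $a_i\ge0$, not all zero, such that the functions $u_i=a_i\phi_i$ satisfy
\begin{equation}\label{S}
Lu_i\le0,\qquad L\hat u_i\ge0\qquad\text{in }\Omega,\quad i=1,\dots,k.
\end{equation}
\end{proposition}

\begin{proof}
Normalize $\|\phi_j\|=1$. For $\eps>0$ put $G(r)=\eps\log\sum_je^{r_j/\eps}+\eps\sum_jr_j$ and
\[
F(v)=G\big(R(v_1),\dots,R(v_k)\big)+\sqrt\eps\,\sum_j\Big\|\frac{v_j}{\|v_j\|}-\phi_j\Big\|^2 .
\]
Minimize $F$ over the normalized $v\in\cH$ in a small closed $L^2$-ball about $\phi$ on which $\Lambda\ge\lambda$. A minimizer $v$ exists, and $\lambda\le\Lambda(v)\le F(v)\le F(\phi)\le\lambda+C\eps$. Hence $\|v_j-\phi_j\|\le C\eps^{1/4}$, and $v$ is interior to the ball for small $\eps$.

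Let $r_j=R(v_j)$, $\theta_j=\partial_jG(r)\ge\eps$ and $w_j=\sqrt{\theta_j}\,v_j$. Since $F$ is invariant under rescaling of each component, $w$ minimizes $F$ locally. View $F$ as a $C^1$ function of the numbers $E_j=\|\nabla w_j\|^2$ and of $w\in L^2$. For any variation in $\cH$ with $\|\delta w\|=O(t)$ and $\delta E_j\to0$, we get
\begin{equation}\label{var}
0\le\sum_j\big(\delta E_j-2\langle r_jw_j+e_j,\delta w_j\rangle\big)+o\Big(t+\sum_j|\delta E_j|\Big).
\end{equation}
The terms $e_j$ come from the penalty and satisfy $\|e_j\|\le C\sqrt\eps\,\|v_j-\phi_j\|/\sqrt{\theta_j}\le C\eps^{1/4}$.

Let $0\le\varphi\in C_c^\infty(\Omega)$ and $t\downarrow0$. First replace one $w_j$ by $(w_j-t\varphi)^+$. Then $|\delta w_j|\le t\varphi$ and $\delta E_j\le-2t\int\nabla w_j\cdot\nabla\varphi+o(t)$. So \eqref{var} gives $\delta E_j=O(t)$ and
\[
-\Delta w_j\le r_jw_j+|e_j|.
\]
Next make this replacement for all $j\ne i$, and replace $w_i$ by $(\hat w_i+t\varphi)^+$. The result lies in $\cH$, and its total energy is $\|\nabla(\hat w_i+t\varphi)\|^2$. Therefore $\delta E_i=O(t)$ too, and \eqref{var} gives
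\[
-\Delta\hat w_i\ge r_iw_i-\sum_{j\ne i}r_jw_j-\sum_j|e_j|.
\]
Along a sequence $\eps\to0$ we have $\theta_j\to a_j^2$ with $\sum a_j^2=1$. Since $\max_jr_j\to\lambda$ and $\theta_j\le e^{(r_j-\max r)/\eps}+\eps$, we have $r_j\to\lambda$ whenever $a_j>0$. The two inequalities thus converge to \eqref{S}.
\end{proof}

For regularity we use harmonic maps into the tree
\[
T=\{y\in[0,\infty)^k:\ y_iy_j=0\text{ for }i\ne j\},
\]
with its path metric. The link between these maps and segregated functions is known \cite{CL,WZ}. We use the following theorem of Gromov and Schoen \cite[Theorems 2.4 and 6.4]{GS}. \emph{A locally energy minimizing map from an $m$-dimensional Riemannian manifold into $T$ is locally Lipschitz. Outside a closed set of Hausdorff dimension at most $m-2$, it takes its values locally in a geodesic.}

\begin{proposition}\label{structure}
In Proposition~\ref{extremal}, all the $a_i$ are positive, and $u$ is continuous and nonzero almost everywhere. The set $Z\subset\Omega$ of points lying in the supports of at least three of the $u_i$ has dimension at most $n-2$. Near each point of $\Omega\setminus Z$, all components but two, say $u_i$ and $u_j$, vanish, and $L(u_i-u_j)=0$.
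\end{proposition}

\begin{proof}
Put $U(x,t)=e^{t\sqrt\lambda}u(x)$ on $\Omega\times\R$. By \eqref{S}, $U_i$ is subharmonic and $\hat U_i$ is superharmonic. Let $V$ be a $T$-valued competitor in a small ball, so that $W=V-U\in H^1_0$. Almost everywhere, at most two of the $\nabla W_i$ are nonzero. Hence
\[
\sum_i|\nabla W_i|^2\ge\sum_{i\ne j}\nabla W_i\cdot\nabla W_j=-2\sum_{i\ne j}\nabla W_i\cdot\nabla U_j .
\]
Since $W_i^-=0$ where $U_i=0$, this gives
\begin{align*}
\int|\nabla V|^2-\int|\nabla U|^2&\ge2\sum_i\int\nabla W_i\cdot\nabla\hat U_i\\
&=2\sum_i\int\big(\nabla W_i^+\cdot\nabla\hat U_i-\nabla W_i^-\cdot\nabla U_i\big)\ge0 .
\end{align*}
So $U$ is locally minimizing. It is therefore continuous, and $\dim(Z\times\R)\le n-1$. In particular $\Omega\setminus Z$ is connected.

Where only $u_i$ and $u_j$ occur, we have $\hat u_i=-\hat u_j=u_i-u_j$, and \eqref{S} becomes the stated equation. Unique continuation in $\Omega\setminus Z$ shows that $u\ne0$ almost everywhere. If $a_i=0$, then $\phi_i$ vanishes almost everywhere on $\{u\ne0\}$, which is impossible.
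\end{proof}

\section{The Aharonov--Bohm approach}\label{sAB}

\paragraph{Poles and solenoids.}
A \emph{configuration} is a pair $X=(Z,\cI)$. Here $Z$ is a relatively closed subset of $\Omega$ of Hausdorff dimension at most $n-2$, and $\cI$ is a Euclidean real line bundle over $\dot\Omega=\Omega\setminus Z$. The transition functions of $\cI$ are $\pm1$, so $\nabla$ and $\Delta$ act on its sections. This is the language of $\mathbb Z/2$ harmonic functions; see \cite{TW}. We let $H_X$ be the Friedrichs extension of $-\Delta$ on $C_c^\infty(\dot\Omega;\cI)$.

The link with magnetic potentials is that of \cite{HHOO}. Let $A$ be a closed one-form on $\dot\Omega$ with circulations in $\pi\mathbb Z$, and let $d\vartheta=2A$. The functions with $f=e^{i\vartheta}\bar f$ are the sections of such a bundle, and $H_X$ is the restriction of $(-i\nabla-A)^2$ to them. In particular, a finite set $\Xb\subset\R^2$ defines a bundle $\cI_\Xb$ with holonomy $-1$ around each point of $\Xb$. Taking $Z=\Xb\cap\Omega$, we recover the operator in \eqref{HH}.

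We call $X$ \emph{smooth} if $Z$ is a compact submanifold of codimension two, possibly empty, around which the holonomy is $-1$. For example, a compact hypersurface $\Sigma\subset\Omega$ defines a smooth configuration $(\partial\Sigma,\cI_\Sigma)$. We regard the sections of $\cI_\Sigma$ as real functions on $\Omega\setminus\Sigma$ that are glued across $\Sigma$ with a factor $-1$.

\begin{lemma}\label{domain}
For $W\subset\dot\Omega$ open, the $H^1$-closure of $C_c^\infty(W;\cI)$ consists of the sections $\eta\in H^1_{\rm loc}(W;\cI)$ with $|\eta|\in H^1_0(W)$.
\end{lemma}

\begin{proof}
We have $|\nabla\eta|=|\nabla|\eta||$ almost everywhere, which gives one inclusion. For the other, take $0\le\chi_\nu\in C_c^\infty(W)$ converging to $|\eta|$ in $H^1$, and truncate $\eta$ to $[-\chi_\nu,\chi_\nu]$. The result has compact support. It differs from $\eta$ by a section of modulus $(|\eta|-\chi_\nu)^+$, which tends to zero in $H^1$.
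\end{proof}

Rellich's theorem, applied locally to $\eta$ and globally to $|\eta|$, shows that $H_X$ has compact resolvent. We denote its eigenvalues by $\lambda_1(X)\le\lambda_2(X)\le\cdots$.

\paragraph{Nodal domains.}
Let $\psi$ be an eigenfunction with eigenvalue $\lambda$. Its nodal domains are the components of $\{x\in\dot\Omega:\psi(x)\ne0\}$. We let $L_k(X)$ be the least eigenvalue having an eigenfunction with exactly $k$ nodal domains, and put $L_k(X)=\infty$ if there is none.

Recall that if $f\in H^1_0(W)$ is continuous in $W$ and $N$ is a union of components of $\{f\ne0\}$, then $f\one_N\in H^1_0(N)$. So for each nodal domain $N$, the function $|\psi|\one_N$ is a ground state of $N$, and $\lambda(N)=\lambda$. Consequently
\begin{equation}\label{easy}
\Lk(\Omega)\le L_k(X).
\end{equation}
Courant's argument applies without change. If $\psi$ has $m$ nodal domains, then $\lambda_m(X)\le\lambda$. Also $\lambda_{m-1}(X)<\lambda$, because $\dot\Omega$ is connected.

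The set $\{\psi=0,\ \nabla\psi=0\}$ lies in a countable union of submanifolds of dimension $n-2$ \cite[Lemma 1.9]{HS}, so it has zero capacity. Let $W_\psi$ be its complement in $\dot\Omega$. By Lemma~\ref{domain}, $C_c^\infty(W_\psi;\cI)$ is a form core. The zeros of $\psi$ in $W_\psi$ form a smooth hypersurface $\Gamma$. We say that $\psi$ is \emph{crack-free} if, at every point of $\Gamma$, the two sides belong to different nodal domains.

\section{The magnetic characterization of a minimal partition}

\begin{theorem}\label{main}
Let $\Omega$ be a relatively compact connected open subset of a Riemannian manifold of dimension $n\ge2$. Then
\[
\Lk(\Omega)=\min_XL_k(X)=\inf_{X\text{ smooth}}L_k(X).
\]
More precisely:
\begin{enumerate}
\item[(i)] Every minimizing $X$ satisfies $\lambda_k(X)=L_k(X)$. Up to sets of zero capacity, the minimal $k$-partitions are exactly the nodal partitions of the eigenfunctions realizing the minimum.
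\item[(ii)] For each $\eps>0$ there is a smooth $X$ such that $\lambda_k(X)<\Lk(\Omega)+\eps$, this eigenvalue is simple, and its eigenfunction has $k$ nodal domains. If $M=\R^n$, one can take $X=(\partial\Sigma,\cI_\Sigma)$ with $\Sigma$ a finite disjoint union of flat $(n-1)$-disks.
\end{enumerate}
\end{theorem}

Steps 1--3 prove (i), and Steps 4--6 prove (ii).

\step{1}{A local minimizer gives an eigenfunction.}
Take $u$ and $Z$ from Proposition~\ref{structure}. The local solutions $u_i-u_j$ all have modulus $\sum_mu_m$. By unique continuation, any two of them agree up to a unique sign on each component of their overlap. These signs define a bundle $\cI$ over $\Omega\setminus Z$ and a section $\psi$ with $L\psi=0$ and $|\psi|=\sum_mu_m$.

The continuous function $|\psi|\in H^1_0(\Omega)$ vanishes on $Z$. By Lemma~\ref{domain}, $\psi$ is an eigenfunction for $X=(Z,\cI)$. Each set $\{u_i>0\}$ is a union of nodal domains. Moreover $\psi$ is crack-free, since $u_i-u_j$ changes sign across $\Gamma$.

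\step{2}{Counting nodal domains and eigenvalues.}
Let $\psi$ be an eigenfunction of any $H_X$, with eigenvalue $\lambda$ and nodal domains $N_1,\dots,N_m$. Group all of these into $k$ nonempty unions $E_1,\dots,E_k$, and suppose that $(|\psi|\one_{E_i})_i$ is a local minimizer. We claim that
\begin{equation}\label{claim}
m=k\qquad\text{and}\qquad\lambda=\lambda_k(X).
\end{equation}
The argument is a test function version of the second variation in \cite{BKS,DN}.

On $\mathcal T=C_c^\infty(W_\psi;\cI)$ consider the linear forms
\[
b_a(v)=\int_{N_a}\psi Lv=Q(\psi\one_{N_a},v).
\]
Their sum is zero, and this is their only linear relation. Indeed, if $\sum c_ab_a=0$, then $\sum c_a\psi\one_{N_a}$ solves $Lf=0$ in $\dot\Omega$, and unique continuation forces all the $c_a$ to be equal.

For $v,w\in\mathcal T$ put $\psi_t=\psi+tv+t^2w$. By the implicit function theorem, for small $t$ the nodal domains $N_a^t$ of $\psi_t$ are the images of the $N_a$ under a diffeomorphism. It is $O(t)$-close to the identity and equals the identity outside a compact subset of $W_\psi$. The symmetric difference of $N_a^t$ and $N_a$ has measure $O(t)$, and $\psi_t=O(t)$ on it. Hence
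\begin{equation}\label{expand}
Q(|\psi_t|\one_{N_a^t})=\int_{N_a^t}\psi_tL\psi_t
=t\,b_a(v)+t^2\big(b_a(w)+q_a\big)+O(t^3),
\end{equation}
where $q_a=\int_{N_a}vLv$.

Suppose that $E_1$ contains two nodal domains. Choose numbers $c_a$ close to $1$, not all equal for $N_a\subset E_1$. The $k$ forms $\sum_{N_a\subset E_i}c_a^2b_a$ are then independent, so some $v$ makes them all negative. Take $w=0$ and $t>0$ small. By \eqref{expand}, each of the $k$ functions $\sum_{N_a\subset E_i}c_a|\psi_t|\one_{N_a^t}$ has $Q<0$. This contradicts local minimality, so $m=k$.

We know that $\lambda_k(X)\le\lambda$. If the inequality is strict, $Q$ is negative definite on a $k$-dimensional subspace of $\mathcal T$. The $b_a$ impose only $k-1$ conditions, so there is $v$ with $Q(v)<0$ and $b_a(v)=0$ for all $a$. Since $\sum q_a=Q(v)$, we can choose $w$ with $b_a(w)=Q(v)/k-q_a$ for all $a$. All $k$ quantities \eqref{expand} are then negative for small $t\ne0$, again a contradiction. This proves \eqref{claim}.

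\step{3}{Proof of (i).}
By compactness, $\Lambda$ attains a minimum $\lambda^*\le\Lk(\Omega)$ on $\cH$. Steps 1 and 2 give $X$ with $L_k(X)\le\lambda^*$. By \eqref{easy}, $\lambda^*=\Lk(\Omega)=\min_XL_k(X)$.

Any eigenfunction realizing this minimum gives a minimal partition, and \eqref{claim} applies to it. Conversely, the ground states of a minimal partition $\mathcal D$ minimize $\Lambda$ on $\cH$. By Steps 1 and 2, the sets $\{u_i>0\}\supset D_i$ are the $k$ nodal domains of an eigenfunction realizing the minimum. Finally, $\{u_i>0\}\setminus D_i$ has zero capacity because $u_i\in H^1_0(D_i)$.

\step{4}{An eigenfunction with a stable nodal count.}
We perforate $\Omega$ so as to trap closed nodal hypersurfaces, an idea that goes back to \cite{HHN}. Our holes will be the negative set of a solution with point sources.

Take smooth connected open sets $\omega_i$, with disjoint closures contained in $\Omega$, such that $\lambda(\omega_i)<\Lk(\Omega)+\eps$. Merge each component of $\Omega\setminus\bigcup\overline{\omega_i}$ with one adjacent $\omega_i$, erasing their common boundary. What remains of $\bigcup\partial\omega_i$ is a closed hypersurface $\Sigma$. It cuts $\Omega$ into $k$ components $G_i\supset\omega_i$, and the two sides of each component of $\Sigma$ lie in different $G_i$. In Steps 4 and 5 all operators act on sections of $\cI_\Sigma$.

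Let $S_r$ be the tubular neighborhood of $\Sigma$ of small radius $r$. A continuous section that is positive on $\partial S_r$ vanishes somewhere on every path crossing $\overline{S_r}$ from one side to the other. Therefore:
\begin{itemize}
\item[(P)] If a continuous section is positive on $\partial S_r$, no nodal domain meets two of the sets $G_i\cap\partial S_r$. In particular there are at least $k$ nodal domains.
\end{itemize}

Choose a smooth domain $\Omega_0\Subset\Omega$ containing all the $\overline{\omega_i}$, such that each $G_i\cap\Omega_0$ is connected. Fix $\lambda$ with $\max_i\lambda(\omega_i)<\lambda<\Lk(\Omega)+\eps$ that is not a Dirichlet eigenvalue on $\Omega_0$. Take $r_3$ so small that $S_{r_3}\Subset\Omega_0$, $\lambda(S_{r_3})>\lambda$ and $\lambda(\omega_i\setminus\overline{S_{r_3}})<\lambda$.

Solve $Lf_0=0$ in $S_{r_3}$ with $f_0=1$ on $\partial S_{r_3}$. Choose $r_1<r_2<r_3$ such that $f_0>0$ on $S_{r_3}\setminus S_{r_1}$. The sets $G_i'=(G_i\cap\Omega_0)\setminus\overline{S_{r_2}}$ are smooth, connected and have disjoint closures. Let $g_i>0$ be their ground states, with eigenvalues $\kappa_i<\lambda$, and let $g=\sum g_i$. In $\Omega_0$,
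\[
-Lg=\sum_i(\lambda-\kappa_i)g_i\,dx+|\nabla g|\,dS\big|_{\partial S_{r_2}} .
\]
Let $\chi\in C_c^\infty(S_{r_3})$ equal $1$ near $\overline{S_{r_2}}$. Then $L(\chi f_0)$ is smooth with compact support in $\bigcup G_i'$. So, for small $\tau>0$, $\mu_\tau=-L(g+\tau\chi f_0)$ is a finite positive measure supported in $\bigcup\overline{G_i'}$.

Approximate $\mu_\tau$ weakly by a finite positive combination $\mu$ of Dirac masses in $\bigcup G_i'$. Solve $Lf_\tau=-\mu$ with $f_\tau=0$ on $\partial\Omega_0$. As the approximation improves, $f_\tau$ tends to $g+\tau\chi f_0$ in $L^1(\Omega_0)$ and locally uniformly in $S_{r_2}$. We can thus arrange that
\[
\|f_\tau-g\|_{L^1}\le C\tau,\qquad f_\tau>0\ \text{ on }\overline{S_{r_2-\tau}}\setminus S_{r_1}.
\]
Put $\Omega_\tau=S_{r_1}\cup\{f_\tau>0\}$ and $h_\tau=f_\tau\one_{\Omega_\tau}$. Since $f_\tau\to-\infty$ at each Dirac mass, $f_\tau$ is smooth on $\overline{\Omega_\tau}$, and it vanishes on $\partial\Omega_\tau$. So $h_\tau$ is a Dirichlet eigenfunction on $\Omega_\tau$ with eigenvalue $\lambda$, and (P) applies to it with $r=r_1$.

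\step{5}{For small $\tau$, $\lambda$ is the $k$-th eigenvalue on $\Omega_\tau$ and is simple.}
We have $|h_\tau-g|\le|f_\tau-g|$, so $h_\tau\to g$ in $L^1$ as $\tau\to0$. Combining $\|\nabla h_\tau\|^2=\lambda\|h_\tau\|^2$ with $\|h\|\le\delta\|\nabla h\|+C_\delta\|h\|_{L^1}$, we see that the convergence is weak in $H^1$ and strong in $L^2$.

Let $v_\tau$ be normalized eigenfunctions on $\Omega_\tau$ with eigenvalues $\lambda_\tau\le\lambda$. Along a sequence, $\lambda_\tau\to\lambda'$ and $v_\tau\to v$ in the same two senses. For $\varphi\in C^\infty(\overline{\Omega_0})$, the equations of $v_\tau$ and $h_\tau$ give
\[
\int(h_\tau\nabla v_\tau-v_\tau\nabla h_\tau)\cdot\nabla\varphi=(\lambda_\tau-\lambda)\int\varphi h_\tau v_\tau .
\]
Pass to the limit, localize to $\overline{G_i'}$ and use the equation of $g_i$. We obtain
\[
\int_{G_i'}\nabla v\cdot\nabla(\varphi g_i)+\int_{\partial G_i'}|\nabla g_i|\,\varphi v\,dS=(\kappa_i+\lambda'-\lambda)\int_{G_i'}v\varphi g_i .
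\]
Taking $\varphi$ with compact support in $G_i'$ shows that $-\Delta v=(\kappa_i+\lambda'-\lambda)v$ there. The boundary term therefore vanishes for every $\varphi$, and Hopf's lemma gives $v=0$ on $\partial G_i'$. As $\kappa_i+\lambda'-\lambda\le\kappa_i$, the restriction of $v$ to $G_i'$ is a multiple of $g_i$.

In $S_{r_2}$ we have $-\Delta v=\lambda'v$ with zero boundary values, so $v=0$ there. Thus $v$ lies in the $k$-dimensional span of the $g_i$. Limits of orthonormal families are orthonormal. Hence, for small $\tau$, at most $k$ eigenvalues on $\Omega_\tau$ are $\le\lambda$.

By (P), $h_\tau$ then has exactly $k$ nodal domains, and the $i$-th contains $G_i\cap\partial S_{r_1}$. They are joined to each other through $S_{r_1}$, so $\Omega_\tau$ is connected. Courant's argument now gives $\lambda_{k-1}<\lambda=\lambda_k<\lambda_{k+1}$ on $\Omega_\tau$.

\step{6}{Replacing the holes by solenoids.}
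Exhausting $\Omega_\tau$, we find a smooth domain $\Omega'$ with $\overline{S_{r_1}}\subset\Omega'\Subset\Omega_\tau$ that has the following properties. Its $k$-th eigenvalue is simple and less than $\Lk(\Omega)+\eps$, and the corresponding eigenfunction is positive on $\partial S_{r_1}$.

Let $O=\Omega\setminus\overline{\Omega'}$, and let $K_h$ be the set of points at distance at least $2h$ from $M\setminus O$. Choose a maximal $h$-separated subset $\{x_a\}$ of $K_h$. In normal coordinates $y$ at each $x_a$, take the disk $\{y_n=0,\ |y|\le h/4\}$. Let $X_h$ be the smooth configuration defined by the union of $\Sigma$ and these disjoint disks.

Consider the tube of radius $h/8$ around the boundary sphere of one disk. It is fibered by circles of length $O(h)$ on which every section $v$ is antiperiodic. Hence $\int|v|^2\le Ch^2\int|\nabla v|^2$ on the tube. The tube fills a fixed fraction of $B(x_a,h)$, so Poincar\'e's inequality for $|v|$ extends the estimate to this ball. The balls cover $K_h$ with bounded overlap, and therefore
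\[
\int_{K_h}|v|^2\le Ch^2\int_\Omega|\nabla v|^2 .
\]
So, as $h\to0$, sections of bounded energy and norm have a subsequence converging in $L^2$ to a limit that vanishes outside $\Omega'$. Since $\Omega'$ is smooth, the limit belongs to the Dirichlet form domain on $\Omega'$. Conversely, this form domain is contained in that of every $H_{X_h}$.

By the min-max principle, each $\lambda_j(X_h)$ converges to the $j$-th eigenvalue on $\Omega'$. Thus $\lambda_k(X_h)$ is simple for small $h$, and its eigenfunction, suitably normalized, converges locally uniformly in $\Omega'$. It is then positive on $\partial S_{r_1}$. By (P) and Courant's bound, it has exactly $k$ nodal domains.

If $M=\R^n$, the closed hypersurface $\Sigma$ is a boundary, so $\cI_\Sigma$ is trivial and only the disks remain. This proves (ii) and the theorem.\qed

\section{The magnetic characterization of a local minimizer}

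\begin{theorem}\label{local}\leavevmode
\begin{enumerate}
\item[(i)] Let $u$ be a local minimizer. After rescaling its components, $u_i=|\psi|\one_{D_i}$, where $\psi$ is a crack-free eigenfunction of some $H_X$, with eigenvalue $\lambda_k(X)$ and nodal domains $D_1,\dots,D_k$. If $M=\R^n$, the set $Z$ has zero capacity.
\item[(ii)] Conversely, let $X=(Z,\cI)$ with $Z$ of zero capacity. Let $\psi$ be a crack-free eigenfunction with nodal domains $D_1,\dots,D_k$ and eigenvalue $\lambda<\lambda_{k+1}(X)$. Then $u=(|\psi|\one_{D_i})_i$ is a strict local minimizer.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion of (i) is contained in Steps 1 and 2 above. For the second, Dees \cite{Dees} proved that the singular set of a minimizing map from an $m$-dimensional Euclidean domain into $T$ is countably $(m-2)$-rectifiable. Applied to the map $U$ in Proposition~\ref{structure}, this shows that $Z$ has $\sigma$-finite $(n-2)$-dimensional measure. Hence it has zero capacity.

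To prove (ii), suppose that $v^\nu\in\cH$ converges to $u$ in $L^2$, that $\Lambda(v^\nu)\le\lambda$, and that no $v^\nu$ is a componentwise rescaling of $u$.

\step{1}{Normalization.}
To $v\in L^2(\Omega;\R^k)$ associate the section $J(v)$ that equals $\hat v_i\,\psi/|\psi|$ on $D_i$. Then $J(u)=\psi$. Let $P$ be the projection onto the first $k$ eigenfunctions of $H_X$. The form $Q$ is positive definite on the part of the form domain where $P=0$, and it vanishes on the span of the $\psi\one_{D_i}$. So the linear map
\[
c\longmapsto PJ(c_1u_1,\dots,c_ku_k)=P\sum_ic_i\psi\one_{D_i}
\]
is an isomorphism onto the range of $P$. We can therefore rescale the components of $v=v^\nu$, by factors tending to $1$, so that $\xi=J(v)-\psi$ satisfies $P\xi=0$. Its modulus is
\[
d=|\xi|=\sum_j|v_j-u_j|\in H^1_0(\Omega),
\]
and $0<\|d\|\to0$.

\step{2}{An energy identity.}
Let $\Gamma_{ij}$ be the part of $\Gamma$ between $D_i$ and $D_j$. Since $\psi$ is crack-free, Green's formula gives
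\[
Q(u_i,\varphi)=-\sum_{j\ne i}\int_{\Gamma_{ij}}\varphi\,|\nabla\psi|\,dS
\]
for $\varphi\in C_c^\infty(W_\psi)$. By positivity and density, this extends to $\varphi\in H^1_0(W_\psi)=H^1_0(\Omega)$. On $D_i$ we have $d=|\hat v_i-u_i|$, and $Q(u_i)=0$. Therefore
\[
Q(d)=\sum_jQ(v_j)-2\sum_iQ(u_i,\hat v_i)
=\sum_jQ(v_j)+2\sum_{i<j}\int_{\Gamma_{ij}}(\hat v_i+\hat v_j)|\nabla\psi|\,dS .
\]
Now $\hat v_i+\hat v_j=-2\sum_{m\ne i,j}v_m\le0$. Up to sign, this quantity is also the jump $[\xi]$ of $\xi$ across $\Gamma_{ij}$. We conclude that
\begin{equation}\label{jump}
Q(d)+2\int_\Gamma|[\xi]|\,|\nabla\psi|\,dS=\sum_jQ(v_j)\le0 .
\end{equation}

\step{3}{Linearization.}
Put $\eta_\nu=\xi/\|d\|$. The jump term in \eqref{jump} is linear in $\xi$ while $Q$ is quadratic, so
\[
\|\nabla|\eta_\nu|\|^2\le\lambda,\qquad\int_\Gamma|[\eta_\nu]|\,|\nabla\psi|\,dS\le\frac\lambda2\|d\|\to0 .
\]
Thus $|\eta_\nu|$ is bounded in $H^1_0(\Omega)$, and $\eta_\nu$ is bounded in $H^1$ on each side of $\Gamma$. A subsequence converges in $L^2$ to a section $\eta$ with no jump. So $\eta\in H^1_{\rm loc}(W_\psi;\cI)$ and $|\eta|\in H^1_0(\Omega)=H^1_0(W_\psi)$.

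By Lemma~\ref{domain}, $\eta$ lies in the form domain of $H_X$. It satisfies $\|\eta\|=1$, $P\eta=0$ and $Q(\eta)\le0$. This contradicts $\lambda<\lambda_{k+1}(X)$.
\end{proof}

\paragraph{Example.}
The partition of the unit disk into five equal sectors is a candidate for the minimal $5$-partition in \cite{HH}. We show that \emph{it is a local minimizer, strict up to rotations}.

With one pole at the center, the eigenvalues are the squared Bessel zeros $j_{\nu,m}^2$, $\nu=\frac12,\frac32,\dots$, each counted twice. We have $j_{5/2,1}\approx5.76<j_{1/2,2}=2\pi$. Hence $\psi=J_{5/2}(j_{5/2,1}r)\sin(5\theta/2)$ has eigenvalue $\lambda_5=\lambda_6<\lambda_7$.

Let $P$ project onto the first six eigenfunctions, and let $\rho_\alpha$ be the rotation by $\alpha$. The form $Q$ vanishes on the six-dimensional span of $\partial_\theta\psi$ and the $\psi\one_{D_i}$. So the $C^1$ map $(c,\alpha)\mapsto PJ\big((c_iu_i\circ\rho_\alpha)_i\big)$ has an invertible differential at $c=(1,\dots,1)$, $\alpha=0$. The same map with $v^\nu$ in place of $u$ converges to it locally uniformly. By Brouwer's degree, a rescaling and a rotation of $v^\nu$, both tending to the identity, achieve $P\xi=0$. Steps 2 and 3 then apply unchanged.

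\section{The number of poles in dimension two}

\begin{theorem}\label{poles}\leavevmode
\begin{enumerate}
\item[(i)] For every bounded connected open set $\Omega\subset\R^2$,
\[
\Lk(\Omega)=\min\{L_k(\Xb):\ \Xb\subset\R^2,\ \#\Xb\le2k-4\}.
\]
The same holds for domains in $\mathbb S^2$, with any smooth metric, if $\Xb$ ranges over subsets of $\mathbb S^2$ of even cardinality at most $2k-4$.
\item[(ii)] For each $k\ge3$ there is a bounded planar domain with piecewise smooth boundary such that
\[
\inf\{L_k(\Xb):\ \#\Xb\le2k-5\}>\Lk(\Omega).
\]
\end{enumerate}
\end{theorem}

In the setting of \cite{HH}, a pole lying in a hole can be moved to the interior of that hole, and two poles in the same hole cancel. So (i) sharpens \eqref{HH} with a bound independent of the number of holes.

\paragraph{Proof of (i).}
View $\R^2$ as $\mathbb S^2\setminus\{\infty\}$. Each finite $Y\subset\mathbb S^2$ of even cardinality defines a bundle $\cI_Y$ with holonomy $-1$ around each of its points. Let $(Z,\cI)$, $\psi$ and $D_i=\{u_i>0\}$ come from a minimizer, as in the proof of Theorem~\ref{main}(i).

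\step{1}{A graph count.}
Any finite family of loops in $\dot\Omega$ lies, after a small perturbation, in a finite connected embedded graph $\mathcal G\subset W_\psi$ with two properties: $\mathcal G$ is transverse to $\Gamma$, and each $\mathcal G\cap D_i$ is nonempty and connected. Indeed, put the loops in general position and join them to each other and to every cell. Then add arcs inside each connected set $D_i$.

Call a face of $\mathcal G$ in $\mathbb S^2$ \emph{rich} if its boundary meets at least three cells, and let $m$ be the number of rich faces. Put a vertex in each rich face and join it to boundary points in three different cells. For each $i$, contract a tree in $\mathcal G\cap D_i$ containing the chosen points of $D_i$. This gives a simple bipartite planar graph with $m+k$ vertices and $3m$ edges. If $m\ge1$, Euler's formula yields $3m\le2(m+k)-4$. In all cases,
\begin{equation}\label{rich}
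m\le2k-4 .
\end{equation}

A face containing a point of $Z$ is rich. Indeed, three cells meet this face, and each is connected and meets $\mathcal G$. Since $Z$ has dimension zero, finitely many of its points can always be separated by small circles in $\dot\Omega$. Hence $\#Z\le2k-4$.

\step{2}{Placing the poles.}
Call a face \emph{odd} if $\cI$ has holonomy $-1$ along its boundary walk, that is, if the walk crosses $\Gamma$ an odd number of times. Each crossing changes the cell, so odd faces are rich. Their number is even, since each edge is traversed twice. No odd face is contained in $\dot\Omega$, because faces are disks.

Choose one point outside $\dot\Omega$ in each odd face. By \eqref{rich}, this gives a set $Y$ of even cardinality at most $2k-4$. The bundles $\cI_Y$ and $\cI$ have the same holonomy along all face boundaries, hence along all loops of $\mathcal G$.

Apply this to the first $\nu$ members of a sequence of loops generating the homology of $\dot\Omega$. Extract a subsequence along which the chosen points converge in the compact set $\mathbb S^2\setminus\dot\Omega$, and cancel coinciding limits in pairs. We obtain $Y$ of even cardinality at most $2k-4$, with $\cI_Y\cong\cI$ over $\dot\Omega$.

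Take $\Xb=Y$ on the sphere and $\Xb=Y\setminus\{\infty\}$ in the plane. The finite set $Z\setminus\Xb$ has zero capacity, and $\psi$ vanishes on it. So $\psi$ is an eigenfunction for the poles $\Xb$, with the same nodal domains.\qed

\paragraph{Proof of (ii).}
Let $\mathcal R=(0,k\pi)\times(0,\pi)$, divided into squares $\mathcal R_1,\dots,\mathcal R_k$. Its $k$-th eigenvalue is $2$. It is simple, with eigenfunction $\sin x\sin y$.

Above $\mathcal R$, draw $k-2$ disjoint nested semicircles joining the top side of $\mathcal R_1$ to the top side of $\mathcal R_j$, for $j=3,\dots,k$. Their feet should avoid the corners of the squares. Draw their mirror images below $\mathcal R$. Thicken these arcs into handles of width $\eps$, and let $\Omega_\eps$ be $\mathcal R$ with the handles attached. It has $2k-4$ holes, and $\Lk(\Omega_\eps)\le2$.

Fix a small $\rho>0$ and take $\eps<\rho$. A \emph{neck} is either a strip $\{|x-j\pi|<\rho\}\cap\mathcal R$ with $1\le j<k$, or a handle together with the half-disks of radius $\rho$ in $\mathcal R$ at its feet. Each neck is bounded inside $\Omega_\eps$ by two arcs, its \emph{doors}, which lie in different squares. The \emph{core} $C_i$ is $\mathcal R_i$ minus the closures of the necks. For small $\rho$, the necks have disjoint closures, and all necks and cores have first eigenvalue greater than $2$.

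\step{1}{The shape of the minimizers.}
We claim the following for small $\eps$ and every minimizer $u$ on $\Omega_\eps$ satisfying \eqref{S}. After relabeling, $u_i>0$ on $C_i$, and only $u_i$ and $u_j$ occur in a neck joining $\mathcal R_i$ to $\mathcal R_j$.

It suffices to consider a sequence $\eps\to0$ and argue along a subsequence. Write $u_i=a_i\phi_i$ with $\|\phi_i\|=1$ and $\sum a_i^2=1$. The $\phi$ converge weakly in $H^1(\R^2)$ to an element of $\cH$ for $\mathcal R$ with $\Lambda\le2$. A nontrivial combination of its components is orthogonal to the first $k-1$ eigenfunctions of $\mathcal R$, so it is a multiple of $\sin x\sin y$. It follows that $\Lk(\Omega_\eps)\to2$ and that the limiting components are the ground states of the $k$ squares.

The inequalities \eqref{S} pass to the limit in $\mathcal R$. Across the common side of two squares, they force the limiting weights to be equal. Hence, after relabeling,
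\[
u_i\rightharpoonup c\,|\sin x\sin y|\,\one_{\mathcal R_i}\quad\text{in }H^1,\qquad c>0 .
\]

Surround a door in $\mathcal R_i$ by a fixed thin rectangle or half-annulus $A\subset\mathcal R_i$, with ends on $\partial\Omega_\eps$ and $\lambda(A)>2$. By \eqref{S}, $\hat u_i\ge h$ in $A$, where $Lh=0$ and $h$ has the boundary values of $\hat u_i$. The functions $h$ converge weakly in $H^1(A)$ to $c|\sin x\sin y|$. By odd reflection across the ends of $A$, they converge in $C^1$ near the closed door. The limit is positive on the door and has nonzero normal derivative at its endpoints. So $\hat u_i>0$ on the door for small $\eps$, and the other components vanish there.

A nonnegative subsolution that vanishes on the boundary of a neck or a core vanishes inside it. This removes the unwanted components. The strong maximum principle then gives $u_i>0$ on $C_i$, and the claim follows.

\step{2}{Counting the poles.}
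Fix such an $\eps$. Suppose that $\#\Xb_\nu\le2k-5$ and $L_k(\Xb_\nu)\to\Lk(\Omega_\eps)$, with normalized eigenfunctions $\psi_\nu$. Along a subsequence, each pole converges or tends to infinity. Let $Y$ be the set of finite limits, and let $\Xb\subset Y$ consist of those of odd multiplicity.

On each relatively compact subset of $\R^2\setminus Y$ we have $\cI_{\Xb_\nu}\cong\cI_\Xb$ for large $\nu$. So, after a further extraction, $\psi_\nu$ converges locally smoothly on $\Omega_\eps\setminus Y$ to a section $\psi$ of $\cI_\Xb$ with $L\psi=0$. The normalized ground states of the nodal domains converge in $L^2$ to a minimizer $\phi$, and $|\psi|=\sum b_i\phi_i$ with $b_i\ge0$ and $\sum b_i^2=1$. Since $\psi\ne0$ almost everywhere, every $b_i$ is positive. Thus $\psi$ has the same zeros in $\Omega_\eps\setminus Y$ as the vector $u=(a_i\phi_i)$ of Proposition~\ref{structure}.

Draw a plane graph in $\Omega_\eps\setminus Y$, in general position, with one vertex in each core and one edge through each neck. It has $2k-4$ bounded faces, namely two triangles $(1,j-1,j)$ for each $j=3,\dots,k$.

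By Step 1, along the edge from $C_i$ to $C_j$ the function $u_i-u_j$ is a solution that passes from positive to negative values. It therefore has an odd number of zeros on that edge, and so does $\psi$. Hence $\cI_\Xb$ has holonomy $-1$ around each triangle, and each triangle contains a point of $\Xb$. This gives $\#\Xb\ge2k-4$, a contradiction.\qed

\begin{remark}\label{open}
The bound $2k-4$ is optimal for the class of domains in \eqref{HH}, but we have not decided whether it is optimal among simply connected ones. By Euler's formula, equality there would require a minimal partition with at most two interface arcs ending on $\partial\Omega$. Excluding this for $k\ge3$ would be an analogue of Payne's nodal line conjecture, whose simply connected case is announced in \cite{Pa}.
\end{remark}

\begin{remark}
We do not claim that the infimum over smooth configurations is attained when $n\ge3$; the tetrahedral junctions of \cite{DSS} are a natural obstruction. We also leave open the conjecture, stated in \cite{HH}, that one central pole is optimal for the square when $k=3$.
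\end{remark}

\end{document}
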